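\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hs}{\mathrm H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Poi}{Poi}

\title{A short proof of the detection thresholds\\ of the nearest neighbors two-sample test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanekar found the detection thresholds of the 1- and 2-sided two-sample tests based on the $k$-nearest neighbors graph, for $k=N^\gamma$ with $0<\gamma<1/4$. We give a short, self-contained proof that works whenever $k\to\infty$ and $k=o(N)$. An exact identity writes the statistic as a linear function of the two sample sizes plus a remainder. The remainder has negligible variance because almost every edge is mutual, and its mean is found by dominated convergence. The proof confirms all the rates and corrects the constants. In particular, the coefficient that decides the power in the exponent gap contains a boundary integral that is absent from the original statement and can reverse its sign.
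\end{abstract}

\section{Introduction}

Suppose that two samples are drawn from densities $f$ and $g$ on $\R^d$, and that we wish to test
\[
H_0:f=g\qquad\text{against}\qquad H_1:f\neq g .
\]
Following Friedman and Rafsky \cite{FR}, one can build a graph on the pooled data and count the edges that join the two samples. Schilling \cite{Sch} and Henze \cite{Hen} developed this test for the $k$-nearest neighbors ($k$-NN) graph. Its \emph{detection threshold} describes how fast $g$ may approach $f$ before the test loses its power.

Kanekar \cite[Theorems 4.1--4.3]{Kan} determined the thresholds in parametric families when $k$ grows with the sample size. The purpose of this paper is to give a simpler proof of that result. As printed, the result has incorrect constants, and one of its conclusions fails in a simple family (Example~\ref{ex}). What we prove is the corrected statement, with the same rates in every regime. Section~\ref{sec:compare} lists the differences.

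\subsection{Related work}

For fixed $k$ the thresholds are due to Bhattacharya \cite{Bha}, who discovered the competition between a linear and a quadratic term in the mean, and the resulting transition in the dimension. The extension to growing $k$ and the comparison of the 1- and 2-sided tests are due to \cite{Kan}. More recently, Athreya et al.\ \cite{Ath} proved asymptotic normality under the null for the undirected graph with $k=o(N)$, and Chen \cite{Che} studied local power for $k=1$ in growing dimension. We know of no proof of the thresholds for growing $k$ other than that of \cite{Kan}.

Our tools are familiar. Splitting an edge count into a part that is linear in the labels and a part that is quadratic is standard; see \cite{CCS,ZC}. The degree bound goes back to Stone \cite{Sto}, and its use with the Efron--Stein inequality is illustrated in \cite{BD}. Local rescaling of the point process is used throughout \cite{PY,Bha,Kan}. Mutual neighbors were studied in \cite{Sch2}, and the concentration of in-degrees for growing $k$, for which Lemma~\ref{lem:mutual} is our substitute, appears in \cite[Appendix A]{Kan}. Boundary corrections are known for moments of nearest neighbor distances \cite{LLC} and for graph Laplacians \cite{ZB}.

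\subsection{The Poissonized test}

We use the Poissonized model of \cite{Bha,Kan}. Let $N=N_1+N_2$, with $p_N=N_1/N\to p\in(0,1)$ and $q_N=N_2/N\to q=1-p$. The pooled sample $\Z_N$ is a Poisson process with intensity $N\phi_N$, where $\phi_N=p_Nf+q_Ng$. Given $\Z_N$, each point $x$ independently receives the label $c_x=1$ with probability $p_Nf(x)/\phi_N(x)$, and $c_x=2$ otherwise. The two sample sizes $L_1,L_2$ are then independent Poisson variables with means $N_1,N_2$.

For distinct $x,y\in\Z_N$, write $x\to y$ if fewer than $k=k_N$ of the remaining points are closer to $x$ than $y$ is. Put
\[
T=\sum_{x\to y}\mathbf 1\{c_x=1,\ c_y=2\},\qquad
\Rc_N=\frac{T-Nkp_Nq_N}{\sigma_0k\sqrt N},
\]
where $\sigma_0^2=pq\big((p-q)^2+pq\big)=pq^4+qp^4$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(\alpha)$. The \emph{1-sided test} rejects if $\Rc_N<z_\alpha$, and the \emph{2-sided test} rejects if $|\Rc_N|>z_{1-\alpha/2}$. Throughout the paper,
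\[
k\to\infty,\qquad r:=(k/N)^{1/d}\to0 .
\]

\subsection{Summary of results}

\subsubsection{Technical contributions}

The proof in \cite{Kan} has two parts. The first computes the limiting variance from star counts, truncates the statistic, and applies Stein's method on a grid of boxes; this is where $k=o(N^{1/4})$ is needed. The second differentiates the mean three times in the parameter and estimates the resulting Gamma integrals, whose terms nearly cancel. We replace both parts.

\begin{enumerate}
\item The identity \eqref{eq:identity} shows that, to leading order, $T$ fluctuates only through $L_1$ and $L_2$. The only central limit theorem we need is the one for a Poisson variable.
\item We expand the label probabilities in the parameter and leave the law of the graph alone. No edge probability is differentiated. We use only that it is radial, decays exponentially, and converges to the indicator of a ball.
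\end{enumerate}
The two steps share one observation: a sum of differences $v(x)-v(y)$ over the edges $x\to y$ receives no contribution from mutual edges, and almost every edge is mutual.

\subsubsection{Power under local alternatives}

If the two parameters differ by $\epsilon_N\to0$, then $\Rc_N$ is approximately normal with variance $1$ and mean $\sqrt N\{r^2b(\epsilon_N)-a(\epsilon_N)\}$, where $b$ is a linear form and $a$ is a positive definite quadratic form. When $N^{1/4}r^2$ stays bounded, both tests have threshold $N^{-1/4}$. When $N^{1/4}r^2\to\infty$, and in directions where $b\ne0$, the 2-sided test has threshold $N^{-1/2}r^{-2}$. The 1-sided test then has this same threshold if $b<0$, and the larger threshold $r^2$ if $b>0$.

\subsection{Organization of the paper}

Section~\ref{sec:clt} gives the limiting distribution and Section~\ref{sec:power} the thresholds. Appendices~\ref{app:A}--\ref{app:C} contain the complete proofs. They use no result of \cite{Bha} or \cite{Kan}.

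\section{Distribution under local alternatives}\label{sec:clt}

Let $\zeta_x=\mathbf 1\{c_x=1\}-p_N$. Then
\[
\mathbf 1\{c_x=1,\ c_y=2\}=(p_N+\zeta_x)(q_N-\zeta_y)
=\big[p_Nq_N+(q_N-p_N)\zeta_x\big]+p_N(\zeta_x-\zeta_y)-\zeta_x\zeta_y .
\]
The square bracket equals $q_N^2$ if $c_x=1$ and $p_N^2$ if $c_x=2$. When $L_1+L_2>k$, every point has out-degree $k$, and summing over the edges gives
\begin{equation}\label{eq:identity}
T=k\,(q_N^2L_1+p_N^2L_2)+W,\qquad
W:=\sum_{x\to y}\big\{p_N(\zeta_x-\zeta_y)-\zeta_x\zeta_y\big\}.
\end{equation}
The first term has mean $Nkp_Nq_N$, which is the centering of the test. It supplies the Gaussian limit, while $W$ supplies the shift
\[
\Delta_N:=\frac{\E W}{\sigma_0k\sqrt N}.
\]

\begin{theorem}\label{thm:clt}
Let $S\subset\R^d$ be compact and convex with non-empty interior. Let $f$ be a continuous positive density on $S$, and let $g=g_N$ be densities on $S$ that converge uniformly to $f$. Then $\Var W=o(Nk^2)$, and $\Rc_N-\Delta_N$ converges in distribution to $N(0,1)$.
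\end{theorem}

The proof is in Appendix~\ref{app:B}. Since convergence to a continuous distribution function is uniform, the powers of the 1- and 2-sided tests are $\Pi_1(\Delta_N)+o(1)$ and $\Pi_2(\Delta_N)+o(1)$, where
\begin{equation}\label{eq:power}
\Pi_1(t)=\Phi(z_\alpha-t),\qquad \Pi_2(t)=\Phi(z_{\alpha/2}-t)+\Phi(z_{\alpha/2}+t).
\end{equation}

\section{Local power of the two tests}\label{sec:power}

Let $\{f_\theta\}_{\theta\in\Theta}$, $\Theta\subset\R^m$, be a family of densities. We take $f=f_{\theta_1}$ and $g=f_{\theta_1+\epsilon_N}$, with $\epsilon_N\to0$.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item The densities have a common support $S$, which is compact and convex with non-empty interior. The density $f$ is positive and $C^1$ on $S$.
\item There is a $C^2$ function $s:S\to\R^m$ such that
$\sup_S|f_{\theta_1+\epsilon}/f-1-\epsilon^Ts|=O(\|\epsilon\|^2)$ as $\epsilon\to0$.
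\item The matrix $I=\int_Sss^Tf$ is positive definite.
\end{enumerate}
\end{assumption}

These conditions follow from those of \cite[Section 4]{Kan}, with $s=\nabla_\theta\log f_\theta|_{\theta_1}$ and Taylor's theorem for item 2. Here we understand the $\theta$-derivatives assumed there to be bounded uniformly in $x$ near $\theta_1$, which is how they are used there.

We need one geometric constant. Let $V_d$ be the volume of the unit ball. For $t\ge0$, let $K(t)$ be the intersection of the half-space $\{z_1\ge-t\}$ with a ball centered at $0$, whose radius is chosen so that $\vol K(t)=V_d$. Put
\[
\mu(t)=\int_{K(t)}z_1\,dz,\qquad \kappa_d=\frac{2(d+2)}{V_d}\int_0^\infty\mu(t)\,dt .
\]
Note that $\mu(t)=0$ for $t\ge1$. For $d=1$ we have $K(t)=[-t,2-t]$ when $t\le1$, so $\kappa_1=3$.

Write $\Hs v$ for the Hessian of $v$, $\nu$ for the outer unit normal of $S$, and $\mathcal H$ for the $(d-1)$-dimensional Hausdorff measure on $\partial S$. With $\omega=f^{1-2/d}/\big(2(d+2)V_d^{2/d}\big)$, define
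\begin{equation}\label{eq:beta}
\beta(v)=\int_S\omega\,\big(\tr\Hs v+2\nabla v\cdot\nabla\log f\big)\,dx
-\kappa_d\int_{\partial S}\omega\,\nabla v\cdot\nu\,d\mathcal H ,
\end{equation}
and, for $h\in\R^m$,
\[
a(h)=\frac{p^2q^2}{\sigma_0}\,h^TIh,\qquad b(h)=\frac{p^2q}{\sigma_0}\,\beta(h^Ts).
\]

The regime is determined by $\lambda_N:=N^{1/4}r^2$. If $k\sim N^\gamma$ with $0<\gamma<1$, then $\lambda_N$ tends to $0$, $1$ or $\infty$ according as $d$ is less than, equal to or greater than $8(1-\gamma)$. The next two subsections thus correspond to $d\le d_c(\gamma)$ and $d>d_c(\gamma)$, where $d_c(\gamma)=\lfloor8(1-\gamma)\rfloor$ is the critical dimension of \cite{Kan}.

\subsection{Local power below criticality}

\begin{theorem}\label{thm:below}
Suppose that Assumption~\ref{ass} holds and $\lambda_N\to\lambda\in[0,\infty)$.
\begin{enumerate}
\item If $\|\epsilon_N\|\ll N^{-1/4}$, both powers tend to $\alpha$.
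\item If $\|\epsilon_N\|\gg N^{-1/4}$, both powers tend to $1$.
\item If $N^{1/4}\epsilon_N\to h$, the power of the $j$-sided test tends to $\Pi_j\big(\lambda b(h)-a(h)\big)$, $j=1,2$.
\end{enumerate}
\end{theorem}

\subsection{Local power above criticality}

The \emph{lower threshold} is $\ell_N:=N^{-1/2}r^{-2}$ and the \emph{upper threshold} is $r^2$. For $k\sim N^\gamma$ they are asymptotic to $N^{-\frac12+\frac{2(1-\gamma)}d}$ and $N^{-\frac{2(1-\gamma)}d}$. The range between them is the \emph{exponent gap}.

\begin{theorem}\label{thm:above}
Suppose that Assumption~\ref{ass} holds and $\lambda_N\to\infty$.
\begin{enumerate}
\item If $\|\epsilon_N\|\ll\ell_N$, both powers tend to $\alpha$.
\item Let $\ell_N\ll\|\epsilon_N\|\ll r^2$ and $\epsilon_N/\|\epsilon_N\|\to h$, with $b(h)\ne0$. The 2-sided power tends to $1$. The 1-sided power tends to $1$ if $b(h)<0$ and to $0$ if $b(h)>0$.
\item If $\|\epsilon_N\|\gg r^2$, both powers tend to $1$.
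\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:at}
Suppose that Assumption~\ref{ass} holds and $\lambda_N\to\infty$.
\begin{enumerate}
\item If $\epsilon_N/\ell_N\to h$, the power of the $j$-sided test tends to $\Pi_j(b(h))$, $j=1,2$.
\item Let $\epsilon_N/r^2\to h$, with $a(h)\ne b(h)$. The 2-sided power tends to $1$. The 1-sided power tends to $1$ if $a(h)>b(h)$ and to $0$ if $a(h)<b(h)$.
\end{enumerate}
\end{theorem}

\subsection{Proof outline}

In view of \eqref{eq:power}, all three theorems are read off from one expansion, proved in Appendix~\ref{app:C}.

\begin{proposition}\label{prop:shift}
Under Assumption~\ref{ass},
\[
\Delta_N=\sqrt N\,\big\{r^2b(\epsilon_N)-a(\epsilon_N)+o\big(r^2\|\epsilon_N\|+\|\epsilon_N\|^2\big)\big\}.
\]
\end{proposition}

The products $\zeta_x\zeta_y$ in $W$ give $a$, and the differences $\zeta_x-\zeta_y$ give $b$. For the latter we compare the score at a point with its average over that point's neighbors. In the interior, the neighbors fill a ball of radius of order $r$, and the difference is of order $r^2$. Within distance of order $r$ from $\partial S$, the neighbors lie mostly on the inner side, and the difference is of order $r$. This layer has volume of order $r$, so it contributes as much as the interior does. This explains the two integrals in \eqref{eq:beta}.

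\subsection{Comparison with the original statement}\label{sec:compare}

Theorems~\ref{thm:below}--\ref{thm:at} correspond to Theorems 4.1--4.3 of \cite{Kan}. The thresholds and the critical dimension are the same, and the restriction $\gamma<1/4$ is removed. The case $b(h)=0$ in the gap is excluded there as well. There are four corrections.

\begin{enumerate}
\item \emph{The boundary term.} Under the assumptions of \cite{Kan}, the product rule gives
\[
h^T\nabla_\theta\big(\tr\Hs f_\theta/f_\theta\big)\big|_{\theta_1}=\tr\Hs v+2\nabla v\cdot\nabla\log f,\qquad v=h^Ts .
\]
So the coefficient $b$ of \cite{Kan} is ours with the second integral in \eqref{eq:beta} deleted. The two agree exactly when that integral vanishes, for instance when $\nabla v\cdot\nu=0$ on $\partial S$. The computation in \cite[Appendix C]{Kan} uses expansions over balls contained in $S$, which do not hold uniformly up to the boundary.
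\item The coefficient $a$ defined in \cite{Kan} is twice ours. The Hessian computation in \cite[Appendix C]{Kan} leads to our value.
\item When $d=8(1-\gamma)$, the term $\lambda b(h)$ in Theorem~\ref{thm:below} must be kept. This case is noticed in \cite[Appendix C]{Kan} but not in the statement.
\item The statement of \cite[Theorem 4.3]{Kan} has $z_\alpha$ for $z_{\alpha/2}$ in the 2-sided power, and interchanges the two signs of $a-b$. On both points its proof agrees with Theorem~\ref{thm:at}.
\end{enumerate}

The first correction can change the qualitative conclusion.

\begin{example}\label{ex}
We first check that $\kappa_d>1$. For $t<1$, the ball $B$ that defines $K(t)$ has radius greater than $1$. By symmetry, $\mu(t)=\int_{B\cap\{z_1>t\}}z_1\,dz>\int_{\|z\|<1,\,z_1>t}z_1\,dz$. Hence
\[
\int_0^1\mu(t)\,dt>\int_{\|z\|<1,\,z_1>0}z_1^2\,dz=\frac{V_d}{2(d+2)} .
\]
Now let $f$ be uniform on the unit ball, let $s(x)=\|x\|^2-d/(d+2)$, and let $f_\theta=(1+\theta s)f$ for $|\theta|<1/2$, with $\theta_1=0$. All assumptions of \cite{Kan} hold. The function $\omega$ is constant and $\tr\Hs s=2d$, so by the divergence theorem both integrals in \eqref{eq:beta} equal $2dV_d\,\omega$. Thus the coefficient of \cite{Kan} is positive, while $b(1)$ is $1-\kappa_d$ times it and is negative.

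Take $d\ge8$, $0<\gamma<1/4$ and $\epsilon_N=N^{-1/4}$, which lies in the gap. Then \cite[Theorem 4.2]{Kan} asserts that the 1-sided power tends to $0$. By Theorem~\ref{thm:above}, it tends to $1$.
\end{example}

\appendix

\section{Initial technical results}\label{app:A}

The hypotheses of Theorem~\ref{thm:clt} are in force throughout; they follow from Assumption~\ref{ass}. The letters $c,C$ denote positive constants independent of $N$, and $N$ is taken large. In particular $c\le\phi_N\le C$ on $S$. We use three textbook facts.
\begin{itemize}
\item \emph{Mecke formula} \cite[Theorem 4.4]{LP}. For bounded measurable $G$,
\[
\E\sum_{x\ne y\in\Z_N}G(x,y,\Z_N)=N^2\iint\E\,G(x,y,\Z_N\cup\{x,y\})\,\phi_N(x)\phi_N(y)\,dx\,dy .
\]
\item \emph{Poincar\'e inequality} \cite[Theorem 18.7]{LP}. For square integrable $F(\Z_N)$,
\[
\Var F(\Z_N)\le N\int\E\big(F(\Z_N\cup\{z\})-F(\Z_N)\big)^2\phi_N(z)\,dz .
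\]
\item \emph{Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. A square integrable function $F$ of finitely many independent variables satisfies $\Var F\le\sum_i\E\Var_iF$, where $\Var_i$ is the variance in the $i$th variable with the others held fixed.
\end{itemize}

\begin{lemma}\label{lem:degree}
In the $k$-NN graph of a finite set with distinct interpoint distances, every in-degree is at most $Ck$. Inserting a point creates or destroys at most $Ck$ edges.
\end{lemma}

\begin{proof}
Cover $\R^d$ by $C$ cones with apex $y$, each of angular diameter less than $\pi/3$. If $x,x'$ lie in one cone and $0<\|x'-y\|\le\|x-y\|$, then $\|x-x'\|<\|x-y\|$. So a cone contains at most $k$ in-neighbors of $y$: otherwise the farthest of them would have $k$ points closer to it than $y$. When $z$ is inserted, every new edge is incident to $z$. An old point $x$ loses at most one out-edge, and only if $x\to z$.
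\end{proof}

For $x\in S$ and $z\in\R^d$, put $S_x=(S-x)/r$ and
\[
\Lambda_N(x,z)=\int_{S_x\cap B(0,\|z\|)}\phi_N(x+rz')\,dz',\qquad
\rho_N(x,z)=\Prob\big(\Poi(k\Lambda_N(x,z))<k\big).
\]
Since $Nr^d=k$, this is the probability that $x\to x+rz$ when both points are inserted into $\Z_N$. It depends on $z$ only through $\|z\|$. For bounded $F$, the Mecke formula with $y=x+rz$ gives
\begin{equation}\label{eq:mecke}
\langle F(x,y)\rangle:=\frac1{Nk}\,\E\sum_{x\to y}F(x,y)
=\int_S\int_{S_x}F(x,x+rz)\,\phi_N(x)\phi_N(x+rz)\,\rho_N(x,z)\,dz\,dx .
\end{equation}

\begin{lemma}\label{lem:rho}
\leavevmode
\begin{enumerate}
\item[(i)] For $x\in S$ and $z\in S_x$ we have $\rho_N(x,z)\le e^{1-c\|z\|^d}$.
\item[(ii)] Let $x_N\in S$ tend to $w$, and suppose that $\mathbf 1_{S_{x_N}}\to\mathbf 1_H$ almost everywhere, where $H$ is $\R^d$ or a half-space containing $0$. Define $R$ by $\vol(H\cap B(0,R))=1/f(w)$. Then $\rho_N(x_N,z)\to1$ if $\|z\|<R$, and $\rho_N(x_N,z)\to0$ if $\|z\|>R$.
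\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be the diameter of $S$. The convex set $S_x$ contains $0$ and has diameter $D/r\ge\|z\|$. So $S_x\cap B(0,\|z\|)$ contains $(r\|z\|/D)S_x$, whose volume is $(\|z\|/D)^d\vol S$. Hence $\Lambda_N\ge c\|z\|^d$. By Markov's inequality, $\rho_N\le e^k\,\E e^{-\Poi(k\Lambda_N)}\le e^{k(1-\Lambda_N/2)}$, and therefore $\rho_N\le\rho_N^{1/k}\le e^{1-\Lambda_N/2}$.

(ii) As $\phi_N\to f$ uniformly and $f$ is continuous, $\Lambda_N(x_N,z)\to f(w)\vol(H\cap B(0,\|z\|))$. Since $k\to\infty$, Chebyshev's inequality shows that $\Poi(k\Lambda_N)/k$ has the same limit in probability.
\end{proof}

If $w$ is an interior point of $S$, then (ii) applies with $H=\R^d$, and $R$ equals
\[
\varrho(w):=(V_df(w))^{-1/d}.
\]
Part (i) justifies every use of dominated convergence in $z$ below.

\begin{lemma}\label{lem:mutual}
Let $U$ be the number of edges $x\to y$ for which $y\to x$ is not an edge. Then $\E U=o(Nk)$.
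\end{lemma}

\begin{proof}
By the Mecke formula, as in \eqref{eq:mecke},
\[
\frac{\E U}{Nk}\le C\int_S\int_{S_x}\min\{\rho_N(x,z),\,1-\rho_N(x+rz,-z)\}\,dz\,dx .
\]
Fix an interior point $x$ and $z$ with $\|z\|\ne\varrho(x)$. By Lemma~\ref{lem:rho}(ii), $\rho_N(x,z)$ and $\rho_N(x+rz,-z)$ have the same limit, which is $0$ or $1$. So the integrand tends to $0$, and dominated convergence applies.
\end{proof}

\section{Asymptotic distribution}\label{app:B}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Given $\Z_N$, the variables $\zeta_x$ are independent, with means
\begin{equation}\label{eq:u}
u(x):=p_Nq_N\,\frac{f(x)-g(x)}{\phi_N(x)} .
\end{equation}
Note that $\eta:=\sup_S|u|\to0$. We bound separately the two terms of
$\Var W=\Var\E(W\mid\Z_N)+\E\Var(W\mid\Z_N)$.

\textbf{Step 1: the locations.} We have
\begin{equation}\label{eq:cond}
\E(W\mid\Z_N)=\sum_{x\to y}\big\{p_N(u(x)-u(y))-u(x)u(y)\big\},
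\end{equation}
and each summand is $O(\eta)$. By Lemma~\ref{lem:degree}, inserting a point changes this sum by $O(k\eta)$. The Poincar\'e inequality gives $\Var\E(W\mid\Z_N)\le CNk^2\eta^2$.

\textbf{Step 2: the labels.} Let $D_x^+$ and $D_x^-$ be the out- and in-degree of $x$. As a function of $\zeta_x$ alone, $W$ is affine with slope
\[
p_N(D_x^+-D_x^-)-\sum_{y:\,x\to y}\zeta_y-\sum_{y:\,y\to x}\zeta_y .
\]
Given $\Z_N$, each of these two sums has at most $Ck$ independent bounded terms with means $O(\eta)$, so its second moment is $O(k+k^2\eta^2)$. The Efron--Stein inequality gives
\[
\Var(W\mid\Z_N)\le C\sum_{x\in\Z_N}\big\{(D_x^+-D_x^-)^2+k+k^2\eta^2\big\}.
\]
Mutual edges contribute equally to $D_x^+$ and $D_x^-$, so $\sum_x|D_x^+-D_x^-|\le2U$. Also $|D_x^+-D_x^-|\le Ck$. By Lemma~\ref{lem:mutual},
\[
\E\Var(W\mid\Z_N)\le C\big(k\,\E U+Nk+Nk^2\eta^2\big)=o(Nk^2).
\]

\textbf{Step 3: conclusion.} We have shown that $\Var W=o(Nk^2)$. The event $L_1+L_2>k$ has probability tending to $1$, and on it \eqref{eq:identity} reads
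\[
\Rc_N-\Delta_N=\frac{q_N^2(L_1-N_1)+p_N^2(L_2-N_2)}{\sigma_0\sqrt N}+\frac{W-\E W}{\sigma_0k\sqrt N}.
\]
The last term tends to $0$ in $L^2$. The first tends in distribution to $N(0,1)$, because $L_1,L_2$ are independent Poisson variables and $\sigma_0^2=q^4p+p^4q$.
\end{proof}

\section{Detection thresholds}\label{app:C}

In this appendix Assumption~\ref{ass} holds, and we write $\epsilon=\epsilon_N$.

\subsection{Proof of Theorems \ref{thm:below}--\ref{thm:at}}

Put $h_N=N^{1/4}\epsilon$. Proposition~\ref{prop:shift}, which is proved below, becomes
\[
\Delta_N=\lambda_Nb(h_N)-a(h_N)+o\big(\lambda_N\|h_N\|+\|h_N\|^2\big).
\]
On the scale of $h_N$, the lower and upper thresholds are $1/\lambda_N$ and $\lambda_N$. Recall that $b$ is linear and $a(h)\ge c\|h\|^2$. By \eqref{eq:power}, it suffices to find the limit of $\Delta_N$ in each case.
\begin{itemize}
\item If $\|h_N\|\ll\min(1,1/\lambda_N)$, then $\Delta_N\to0$. This gives Theorems~\ref{thm:below}(1) and~\ref{thm:above}(1).
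\item If $\|h_N\|\gg\max(1,\lambda_N)$, then $\Delta_N\to-\infty$. This gives Theorems~\ref{thm:below}(2) and~\ref{thm:above}(3).
\item If $h_N\to h$ and $\lambda_N\to\lambda<\infty$, then $\Delta_N\to\lambda b(h)-a(h)$. This gives Theorem~\ref{thm:below}(3).
\item If $\|h_N\|\ll\lambda_N$, then $\Delta_N=b(\lambda_Nh_N)+o(\|\lambda_Nh_N\|)$, where $\lambda_Nh_N=\epsilon/\ell_N$. This gives Theorems~\ref{thm:above}(2) and~\ref{thm:at}(1).
\item If $h_N/\lambda_N\to h$, then $\Delta_N=\lambda_N^2\big(b(h)-a(h)+o(1)\big)$. This gives Theorem~\ref{thm:at}(2).\qed
\end{itemize}

\subsection{The average increment along an edge}

\begin{lemma}\label{lem:drift}
For each fixed $v\in C^2(S)$,
\[
\langle v(y)-v(x)\rangle=r^2\beta(v)+o(r^2)+O(r\|\epsilon\|).
\]
\end{lemma}

\begin{proof}
We have $\phi_N=f+O(\|\epsilon\|)$ and $|v(x+rz)-v(x)|\le Cr\|z\|$. So replacing the two factors $\phi_N$ in \eqref{eq:mecke} by $f$, with $\rho_N$ unchanged, costs $O(r\|\epsilon\|)$. By Taylor's theorem on the convex set $S$,
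\[
\big(v(x+rz)-v(x)\big)f(x+rz)=r\,f(x)\nabla v(x)\cdot z+r^2Q_N(x,z),
\]
where $|Q_N(x,z)|\le C\|z\|^2$ for $z\in S_x$ and, at interior points $x$,
\[
Q_N(x,z)\to\tfrac12f(x)\,z^T\Hs v(x)\,z+(\nabla v(x)\cdot z)(\nabla f(x)\cdot z).
\]
Thus $\langle v(y)-v(x)\rangle=r^2(A_N+B_N)+O(r\|\epsilon\|)$, where
\[
A_N=\int_Sf\int_{S_x}Q_N\rho_N\,dz\,dx,\qquad
B_N=\frac1r\int_Sf^2\,\nabla v\cdot M_N\,dx,\qquad
M_N(x)=\int_{S_x}z\,\rho_N(x,z)\,dz .
\]
We show that $A_N$ and $B_N$ converge to the two terms of \eqref{eq:beta}. We use the identity $\omega=f^2V_d\varrho^{d+2}/(2(d+2))$.

\textbf{Step 1: the interior.} By Lemma~\ref{lem:rho}, $\rho_N(x,\cdot)$ tends almost everywhere to the indicator of $B(0,\varrho(x))$. The integral of $z_iz_j$ over this ball is $\delta_{ij}V_d\varrho(x)^{d+2}/(d+2)$. By dominated convergence,
\[
A_N\to\int_S\omega\,\big(\tr\Hs v+2\nabla v\cdot\nabla\log f\big)\,dx .
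\]

\textbf{Step 2: the boundary.} Choose the origin so that $B(0,\delta)\subset S$ for some $\delta>0$. We need two standard facts about convex bodies. First, $\mathcal H$-almost every $w\in\partial S$ has a unique outer unit normal $\nu$ \cite[Section 2.2]{Schn}. At such a point the sets $(S-w)/r$ increase, as $r\downarrow0$, to a convex cone with closure $\{z\cdot\nu\le0\}$. Second, in the polar coordinates $x=\xi w$, with $0<\xi\le1$ and $w\in\partial S$, the volume element is $\xi^{d-1}(w\cdot\nu)\,d\xi\,d\mathcal H(w)$.

Substituting $x=(1-r\tau)w$ absorbs the factor $1/r$:
\[
B_N=\int_{\partial S}\int_0^{1/r}\big(f^2\,\nabla v\cdot M_N\big)(x)\,(1-r\tau)^{d-1}(w\cdot\nu)\,d\tau\,d\mathcal H(w).
\]
By convexity, $S_x$ contains $B(0,\delta\tau)$. This ball contributes nothing to $M_N(x)$, because $\rho_N(x,\cdot)$ is radial. Hence
\[
\|M_N(x)\|\le\int_{\|z\|>\delta\tau}\|z\|\,e^{1-c\|z\|^d}\,dz ,
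\]
which is integrable over $\tau\in(0,\infty)$. So we may pass to the limit for fixed $\tau$ and $w$.

The set $S_x=(S-w)/r+\tau w$ converges almost everywhere to $H=\{z\cdot\nu\le\tau\,w\cdot\nu\}$. Put $t=\tau(w\cdot\nu)/\varrho(w)$. The set $H\cap B(0,R)$ of Lemma~\ref{lem:rho}(ii) has volume $V_d\varrho(w)^d$. It is therefore a copy of $\varrho(w)K(t)$ whose first coordinate axis points along $-\nu$. By Lemma~\ref{lem:rho} and the symmetry of $K(t)$ about that axis,
\[
M_N(x)\to-\varrho(w)^{d+1}\mu(t)\,\nu .
\]
Since $(w\cdot\nu)\,d\tau=\varrho(w)\,dt$, we conclude that
\[
B_N\to-\int_0^\infty\mu(t)\,dt\int_{\partial S}f^2\varrho^{d+2}\,\nabla v\cdot\nu\,d\mathcal H
=-\kappa_d\int_{\partial S}\omega\,\nabla v\cdot\nu\,d\mathcal H .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}

By \eqref{eq:cond},
\begin{equation}\label{eq:mean}
\frac{\sigma_0\Delta_N}{\sqrt N}=\frac{\E W}{Nk}=p_N\langle u(x)-u(y)\rangle-\langle u(x)u(y)\rangle ,
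\end{equation}
and by \eqref{eq:u} and Assumption~\ref{ass},
\[
u=-p_Nq_N\,\epsilon^Ts+e_N,\qquad \sup_S|e_N|=O(\|\epsilon\|^2).
\]

Dominated convergence in \eqref{eq:mecke} gives $\langle s(x)s(y)^T\rangle\to\int_Sss^Tf^2V_d\varrho^d=I$. Since $\langle1\rangle\le1$,
\[
\langle u(x)u(y)\rangle=p^2q^2\,\epsilon^TI\epsilon+o(\|\epsilon\|^2)=\sigma_0\,a(\epsilon)+o(\|\epsilon\|^2).
\]

Mutual edges cancel in $\sum_{x\to y}(e_N(x)-e_N(y))$, so this sum is at most $2U\sup_S|e_N|$ in absolute value. By Lemma~\ref{lem:mutual}, $\langle e_N(x)-e_N(y)\rangle=o(\|\epsilon\|^2)$. Applying Lemma~\ref{lem:drift} to each of the $m$ coordinates of $s$ now gives
\begin{align*}
p_N\langle u(x)-u(y)\rangle
&=p_N^2q_N\,\epsilon^T\langle s(y)-s(x)\rangle+o(\|\epsilon\|^2)\\
&=\sigma_0\,r^2b(\epsilon)+o(r^2\|\epsilon\|)+O(r\|\epsilon\|^2)+o(\|\epsilon\|^2).
\end{align*}
As $r\to0$, inserting the last two displays into \eqref{eq:mean} proves the proposition.\qed

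\end{document}
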